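\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{appendix}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{A Lyapunov Function for Extinction Events in Chemical Reaction Networks with Discrete State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Johnston, Anderson, Craciun, and Brijder that an unbalanced exterior forest forces an extinction event in a subconservative chemical reaction network. The proof assigns to each state the number of states obtained from it by adding the net effect of a flow on the forest. This number cannot increase under an interior reaction and strictly decreases along every exterior path of the forest, so extinction occurs wherever it is smallest. The argument uses no auxiliary lemma and no outside result.
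\end{abstract}

\section{Introduction}

A reaction system with few molecules is usually modeled by the counts of its species rather than by their concentrations. A count can reach zero and stay there, so the two kinds of model may disagree in the long run. For example, consider the network
\begin{equation}
\label{intro}
X_1+X_2 \; \underset{2}{\overset{1}{\rightleftarrows}} \; 2X_2,
\qquad\qquad
X_2 \xrightarrow{\;3\;} X_1 .
\end{equation}
Its mass action differential equations have a stable positive steady state once the total concentration is large enough. In the discrete model, reaction 3 can remove every molecule of $X_2$, and then nothing can react.

Anderson, Enciso, and Johnston \cite{AEJ} established such extinction events for conservative networks in the class whose concentration robustness had been studied by Shinar and Feinberg \cite{SF}. Brijder \cite{Brijder} gave a combinatorial criterion in terms of the $T$-invariants of a Petri net. Building on his argument, Johnston, Anderson, Craciun, and Brijder \cite{JACB} showed that extinction is guaranteed whenever a linear system attached to a forest in an enlarged reaction graph has no nontrivial solution. Johnston \cite{J} implemented this test. Related work on extinction in discrete and continuous models can be found in \cite{AC,ACDJ}.

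The only earlier proof of the theorem of \cite{JACB} known to us is the one in Appendix B of that paper, which follows the proof of Theorem 1 of \cite{Brijder}. It builds an infinite trajectory that alternates between two kinds of segment: a run to the first state at which an exterior complex is charged, and a run down the forest. It then finds a repeated state, counts the edges used between the two visits, and verifies that these counts solve the linear system.

In this paper, we prove the same theorem (Theorem \ref{main} and Corollary \ref{cor}) by writing down one function of the state and minimizing it. The infinite trajectory, the stopping rule, the extraction of a cycle, and the verification of its edge counts all disappear. The reason is that the constraints of the linear system are built into the function. They are preserved by addition, so they need only be checked for a single reaction and for a single path. The complete proof is Appendix \ref{proof}.

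We keep from \cite{Brijder,JACB} the observation that a path of reactions and domination edges can be executed once its first complex is charged. Proving termination with a decreasing integer-valued function is classical \cite{Floyd}, and so is locating a closed class by choosing a state with as few descendants as possible. Ranking functions for vector addition systems are constructed by linear programming in \cite{BCKNVZ,Zuleger}, and linear Lyapunov functions are applied to extinction in differential equation models in \cite{ACDJ}. Our function instead counts the states allowed by a restricted form of the marking equation of Petri net theory \cite{DE}, and needs no duality theorem.

The terminology is that of \cite{JACB}. We also use the following notation:
\begin{itemize}
\item $\mathbf{v}\le\mathbf{w}$ means that $v_i\le w_i$ for all $i$,
\item $|U|$ is the number of elements of a finite set $U$,
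\item the \emph{indicator vector} of a set of edges is $1$ on those edges and $0$ on all others.
\end{itemize}

\section{Background}

We collect the definitions needed to state the theorem.

\subsection{Chemical Reaction Networks}

\begin{definition}
A \textbf{chemical reaction network} (CRN) $(\mathcal{S},\mathcal{C},\mathcal{R})$ has species $\mathcal{S}=\{X_1,\dots,X_m\}$, a finite set of complexes $\mathcal{C}\subset\mathbb{Z}_{\ge0}^m$, and a set of reactions $\mathcal{R}\subseteq\mathcal{C}\times\mathcal{C}$. A reaction is written $y\to y'$, with \textbf{source} $y$ and \textbf{target} $y'$.
\end{definition}

\noindent The \emph{stoichiometric matrix} $\Gamma$ has one column $y'-y$ for each reaction $y\to y'$. The CRN is \emph{subconservative} if $\bc^T\Gamma\le\mathbf{0}^T$ for some $\bc\in\mathbb{R}_{>0}^m$.

View the CRN as a directed graph on $\mathcal{C}$. A complex is \emph{terminal} if no edge leaves its strongly connected component. A set $\Y\subseteq\mathcal{C}$ is an \emph{absorbing complex set} if all terminal complexes lie in $\Y$ and no edge leaves $\Y$. Complexes in $\Y$, and reactions with source in $\Y$, are called \emph{interior}. All other complexes and reactions are \emph{exterior}.

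\subsection{Discrete State Spaces}

A \emph{state} is a vector $\bX\in\mathbb{Z}_{\ge0}^m$, and a complex $y$ is \emph{charged} at $\bX$ if $y\le\bX$. In that case any reaction $y\to y'$ may fire, taking $\bX$ to $\bX-y+y'$. We write $\bX\leadsto\bZ$, and call $\bZ$ \emph{reachable} from $\bX$, if a possibly empty sequence of firings takes $\bX$ to $\bZ$.

\begin{definition}
A complex $y$ is \textbf{recurrent} from $\bX$ if, whenever $\bX\leadsto\bZ$, some state reachable from $\bZ$ charges $y$. If not, $y$ is \textbf{transient} from $\bX$. The CRN has a \textbf{guaranteed extinction event} on a set of complexes if each of them is transient from every state.
\end{definition}

\section{Main results}

In this section, we recall the constructions of \cite{JACB}, state the theorem, and illustrate the function used in its proof.

\subsection{Domination-expanded Reaction Networks}

\begin{definition}
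A \textbf{domination-expanded reaction network} (dom-CRN) is obtained from a CRN by adding a set $\mathcal{D}$ of \textbf{domination edges}, each of the form $y\dashrightarrow y'$ with $y,y'\in\mathcal{C}$ distinct and $y'\le y$. Let $\Y$ be an absorbing complex set of the enlarged graph. The dom-CRN is \textbf{$\Y$-admissible} if $\mathcal{D}$ is disjoint from $\mathcal{R}$ and no domination edge has its target in $\Y$.
\end{definition}

\noindent We reserve the word ``reaction'' for members of $\mathcal{R}$. The matrix $\Gamma$, reachability, and recurrence always refer to the original CRN.

\subsection{$\Y$-Exterior Forests and Balancing Vectors}

Fix a $\Y$-admissible dom-CRN.

\begin{definition}
A \textbf{$\Y$-exterior forest} is a set $F\subseteq\mathcal{R}\cup\mathcal{D}$ that contains all interior reactions and exactly one edge out of each exterior complex, such that following these edges from any exterior complex $y$ leads to $\Y$. The resulting path, stopped on reaching $\Y$, is the \textbf{forest path} of $y$.
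\end{definition}

\noindent This is Definition 3.3 of \cite{JACB}, combined with the conventions stated after it: the exterior part is a forest, and the interior reactions are included.

\begin{definition}
\label{balanced}
A $\Y$-exterior forest $F$ is \textbf{balanced} if some vector $\alpha=(\alpha_R,\alpha_D)\in\mathbb{Z}_{\ge0}^{\mathcal{R}}\times\mathbb{Z}_{\ge0}^{\mathcal{D}}$ is positive on at least one exterior reaction and satisfies:
\begin{enumerate}
\item $\alpha$ vanishes outside $F$;
\item $\Gamma\alpha_R=\mathbf{0}$; and
\item at each exterior complex, the entry of $\alpha$ on the outgoing edge of $F$ is at least the sum of its entries on the incoming edges of $F$.
\end{enumerate}
If there is no such vector, $F$ is \textbf{unbalanced}.
\end{definition}

\subsection{Conditions for Extinction Events}

The following are Theorem 3.1 and Corollary 3.1 of \cite{JACB}. Each is the contrapositive of the other. The proof is in Appendix \ref{proof}.

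\begin{theorem}
\label{main}
Let a subconservative CRN and a $\Y$-admissible dom-CRN be given. If some complex outside $\Y$ is recurrent from some state, then all $\Y$-exterior forests are balanced.
\end{theorem}

\begin{corollary}
\label{cor}
Let a subconservative CRN and a $\Y$-admissible dom-CRN be given. If some $\Y$-exterior forest is unbalanced, then the CRN has a guaranteed extinction event on $\mathcal{C}\setminus\Y$.
\end{corollary}

\noindent The idea is to set Condition 2 aside and call any nonnegative integer vector satisfying Conditions 1 and 3 a \emph{flow}. Let $V(\bZ)$ be the number of states of the form $\bZ+\Gamma\alpha_R$ with $\alpha$ a flow. In an unbalanced forest, no flow can undo the effect of a forest path, so running such a path lowers $V$.

\subsection{Examples}

The following networks are taken from \cite{JACB}. They play no part in the proof.

\begin{example}
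For the CRN \eqref{intro}, take $\Y=\{X_1\}$, a single domination edge $D$, and the forest
\[
2X_2 \xrightarrow{\;2\;} X_1+X_2 \overset{D}{\dashrightarrow} X_2 \xrightarrow{\;3\;} X_1 .
\]
A flow has $\alpha_1=0$ and $\alpha_2\le\alpha_D\le\alpha_3$, and its net effect is $(\alpha_2+\alpha_3)(1,-1)^T$. The forest is therefore unbalanced, and $V(\bZ)=\bZ_2+1$. Minimizing $V$ amounts to exhausting $X_2$. Reaction 1 raises $V$, but this is harmless because it cannot fire at a minimum.
\end{example}

\begin{example}
Consider $X_1+X_2\to X_1\rightleftarrows X_2$ with $\Y=\{X_1,X_2\}$, no domination edges, and $F=\mathcal{R}$. The exterior reaction lowers $N=\bZ_1+\bZ_2$ and the two interior reactions preserve it, so $F$ is unbalanced. Here $V$ counts all states with at most $N$ molecules, giving $V(\bZ)=\binom{N+2}{2}$. From a nonzero state, the reachable minimizers are $(1,0)$ and $(0,1)$, between which the interior reactions continue to fire. Notice that $V$ also counts $(0,0)$, which is not reachable. A flow need not be executable.
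\end{example}

\section{Conclusions and Future Work}

We have shown that the extinction criterion of \cite{JACB} follows from two monotonicity properties of a single function. This function depends only on $\Gamma$ and the forest, and it serves for all initial states at once. Two questions arise:
\begin{enumerate}
\item The criterion is not necessary for extinction (Section 3.5 of \cite{JACB}). The last paragraph of our proof, however, applies to any nonnegative integer-valued function with properties (a) and (b) below. Is there a larger structural class of such functions that covers the missing examples?
\item Can $V$ be combined with the reaction rates to give useful bounds on the expected time to extinction in the Markov chain model?
\end{enumerate}

\begin{appendices}
\section{Proof of Theorem \ref{main}}
\label{proof}

\noindent\textbf{Theorem \ref{main}.} \emph{Let a subconservative CRN and a $\Y$-admissible dom-CRN be given. If some complex outside $\Y$ is recurrent from some state, then all $\Y$-exterior forests are balanced.}

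\begin{proof}
Suppose that a $\Y$-exterior forest $F$ is unbalanced. Call a nonnegative integer vector a \emph{flow} if it satisfies Conditions 1 and 3 of Definition \ref{balanced}. For a state $\bZ$, set
\[
U(\bZ)=\{\bZ+\Gamma\alpha_R \mid \alpha \text{ is a flow}\}\cap\mathbb{Z}_{\ge0}^m,
\qquad V(\bZ)=|U(\bZ)|.
\]
The set $U(\bZ)$ is finite, since its members $\bZ'$ satisfy $\bc^T\bZ'\le\bc^T\bZ$ with $\bc\in\mathbb{R}_{>0}^m$. Zero is a flow and sums of flows are flows, so $\bZ\in U(\bZ)$, and $U(\bZ')\subseteq U(\bZ)$ whenever $\bZ'\in U(\bZ)$.

\medskip
\noindent (a) \emph{If an interior reaction takes $\bZ$ to $\bZ'$, then $V(\bZ')\le V(\bZ)$.}

The reaction lies in $F$ and has both ends in $\Y$. Its indicator vector is thus a flow, and $\bZ'\in U(\bZ)$.

\medskip
\noindent (b) \emph{If an exterior complex $y$ is charged at $\bZ$, then $\bZ\leadsto\bZ'$ for some $\bZ'$ with $V(\bZ')<V(\bZ)$.}

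The forest path of $y$ leaves every exterior complex it enters, so its indicator vector $\pi$ is a flow. By admissibility, its last edge is an exterior reaction. Follow the path, firing the reactions and skipping the domination edges. Each step leaves the next complex charged, so $\bZ\leadsto\bZ':=\bZ+\Gamma\pi_R\in U(\bZ)$. If $\bZ=\bZ'+\Gamma\beta_R$ for a flow $\beta$, then $\pi+\beta$ would balance $F$. Hence $\bZ\notin U(\bZ')$, and $U(\bZ')\subsetneq U(\bZ)$.

\medskip
Given any state $\bX$, let $M$ be the nonempty set of states that minimize $V$ among those reachable from $\bX$. By (b), no exterior complex is charged anywhere in $M$. So only interior reactions can fire in $M$, and by (a) they stay in $M$. Every exterior complex is therefore transient from $\bX$.
\end{proof}
\end{appendices}

\end{document}
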